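\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\Nm}[2]{\big \Vert #1\big \Vert _{#2}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\Aexp}{\mathcal A_{\flat _1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\, \cdot \, }

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Analytic kernel operators by factorization]
{Continuity of analytic kernel operators by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Analytic kernels, Berezin operators, mixed Lebesgue spaces,
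Bargmann transform}
\subjclass[2020]{Primary: 47G10, 32W25. Secondary: 46E30, 42B35}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Teofanov and Toft on operators
between weighted spaces of entire functions, with kernels in mixed
Lebesgue spaces. Once the function acted upon is written as a product,
the estimate follows from H\"older's and Minkowski's inequalities alone.
All weights, exponents and matrices of the original theorem are covered.
The original formulation omits a change of basis and is false for some
matrices. We determine exactly when its estimate is true, and in all
those cases it is a part of the theorem proved here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

The purpose of this note is to simplify the proof of the main continuity
theorem of Teofanov and Toft \cite[Theorem 3.3]{TT}. That theorem concerns
the operators
\begin{equation}\label{Eq:Op}
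(T_KF)(z)=\int _{\cc d}K(z,w)F(w)\, d\mu (w),
\qquad d\mu (w)=\pi ^{-d}e^{-|w|^2}\, d\lambda (w),
\end{equation}
where $F$ and $(z,w)\mapsto K(z,\overline w)$ are entire and $\lambda$ is
Lebesgue measure. Berezin's analytic pseudo-differential operators
\cite{Be} are of this form. The theorem says that if a weighted version of
$|K|$, composed with a matrix $C$, belongs to $L^{p,q}$, then $T_K$ is
continuous between weighted spaces of entire functions with mixed exponents
$\bp _1$ and $\bp _2$, provided
\begin{equation}\label{Eq:Exps}
\begin{gathered}
\frac 1{\bp _1}-\frac 1{\bp _2}=1-\frac 1p-\frac 1q,
\qquad q\le \bp _2\le p,
\\[1ex]
p,q\in [1,\infty ],\qquad \bp _1,\bp _2\in [1,\infty ]^{n},\qquad n=2d.
\end{gathered}
\end{equation}
The weights need not be moderate. Through the Bargmann transform
\cite{Ba}, the theorem recovers continuity results for real
pseudo-differential operators on modulation spaces, for which we refer to
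\cite{GH,To1,To2}.

The only earlier proof known to us is the one in \cite{TT}. There $T_KF$ is
paired with an element of a dual space, and H\"older's inequality reduces
the pairing to a convolution of $p'$-th powers. The convolution is
estimated by Young's inequality for mixed norms, which is itself obtained by
iterating the one-variable Young inequality (see \cite{BP,GS}). Norm duality
and the Hahn-Banach theorem complete the argument.

Our proof has no dual function, no Young inequality and no abstract
extension. In suitable coordinates the operator is dominated by
$f\mapsto \int g(x,y)f(x+y)\, dy$ with $g\in L^{p,q}$. We write $f=f_1f_2$
with $f_1\in L^{q'}$. H\"older's inequality in $y$ removes $f_1$,
Minkowski's inequality interchanges $x$ and $y$, and H\"older's inequality in
$x$ removes $f_2$. Each of the three conditions in \eqref{Eq:Exps} is used
once, and the end-point exponents need no separate treatment.

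Splitting a function into two factors is the device behind the classical
proof of Young's inequality \cite{HLP}. The factorization we need
(Lemma \ref{Lemma:Factor}) is an elementary instance of the products of
function spaces studied by Calder\'on and Lozanovski\u\i{}
\cite{Ca,Lo} (see also \cite{Sc}). We claim no novelty for it, but we
include its proof.

\medskip

Two points in the formulation in \cite{TT} require correction.

First, the mixed norms on the domain and on the target are there taken with
respect to the same basis $E$. This cannot be done for every $C$, since it
would make the Fourier transform continuous on the modulation space
$M^{1,\infty}$ (Example \ref{Ex:Fourier}). The matrix $C$ determines a
linear map $B$, and the correct basis for the domain is $BE$. With this basis
we prove the theorem for all $C$ allowed in \cite{TT}. If $B$ is block
triangular in the appropriate sense, then $BE$ can be replaced by $E$. This
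is so when the exponents are scalar, and when $B$ is the identity, as in the
applications in \cite{TT}. For every other $B$ the estimate in
\cite{TT} is false (Theorem \ref{Thm:Sharp}), so nothing is lost. The same
triangularity condition was found by F\"uhr and Shafkulovska \cite{FS} to
characterize the metaplectic operators which are continuous on $M^{p,q}$.

Second, the extension of $T_K$ from the functions of exponential type is
asserted to be unique. These functions need not be dense, and then
uniqueness among all continuous operators fails. We prove it in the sense of
dominated convergence, which is the tool invoked for it in \cite{TT}.
(See Theorem \ref{Thm:Main} (2) and Remark \ref{Rem:Unique}.)

Section \ref{sec1} fixes the notation. Section \ref{sec2} contains the
theorem and its proof. Section \ref{sec3} is not used in that proof, and
serves only to show that the change of basis is necessary.

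\section{Preliminaries}\label{sec1}

Here we collect the definitions, together with the few standard facts that
will be used. We write $X\lesssim Y$ when $X\le cY$ for a constant $c>0$, and
$X\asymp Y$ when also $Y\lesssim X$. Relations between exponents are read
componentwise, a scalar stands for a constant vector, and $1/q+1/q'=1$. We
identify $\cc d$ with $\rr n$, $n=2d$. Bases and linear maps are real.

\subsection{Mixed Lebesgue spaces}

Let $\bp =(p_1,\dots ,p_n)\in [1,\infty ]^n$. The norm $\nm f{L^{\bp}}$ of a
measurable function on $\rr n$ is computed by taking the $L^{p_1}$ norm in
$x_1$, then the $L^{p_2}$ norm in $x_2$, and so on. The one-variable
inequalities of H\"older and Minkowski, applied to one coordinate at a time,
give
\begin{alignat}{2}
\nm {f_1f_2}{L^{\bp}} &\le \nm {f_1}{L^{\br}}\nm {f_2}{L^{\bs}}
&\quad &\text{when}\quad \frac 1{\bp}=\frac 1{\br}+\frac 1{\bs},
\label{Eq:Holder}
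\\[1ex]
\Nm {\nm {h(x,y)}{L^q_y}}{L^{\bp}_x}
&\le \Nm {\nm {h(x,y)}{L^{\bp}_x}}{L^q_y}
&\quad &\text{when}\quad q\le \bp .
\label{Eq:Mink}
\end{alignat}
In particular $L^{\bp}\subseteq L^1_{loc}$. For functions on
$\rr n\times \rr n$ we put
$$
\nm g{L^{p,q}}=\Nm {\nm {g(x,y)}{L^p_x}}{L^q_y}
\quad \text{and}\quad
\nm g{L^{q,p}_*}=\Nm {\nm {g(x,y)}{L^p_y}}{L^q_x}.
$$

If $E=\{ \ep _1,\dots ,\ep _n\}$ is an ordered basis, then
$\nm f{L^{\bp}_E}=\nm {f\circ M}{L^{\bp}}$, where $Mx=\sum x_j\ep _j$. Let
$V_j$ be the span of $\ep _1,\dots ,\ep _j$. We call $j<n$ a \emph{jump} of
$\bp$ if $p_j\neq p_{j+1}$. An invertible linear map $B$ is \emph{adapted} to
$(E,\bp )$ if $BV_j=V_j$ for every jump $j$. For such $B$,
\begin{equation}\label{Eq:Adapted}
\nm f{L^{\bp}_{BE}}=\nm {f\circ B}{L^{\bp}_E}\asymp \nm f{L^{\bp}_E}.
\end{equation}
Indeed, group consecutive coordinates with equal exponents. Then $B$ is block
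triangular, and each group of variables in turn undergoes an affine
substitution with constant Jacobian.

\subsection{Spaces of entire functions and kernel operators}

A \emph{weight} is a positive function $\omega$ with
$\omega ,1/\omega \in L^\infty _{loc}$. For a function $F$ and a weight
$\omega$ on $\cc d$, let
$$
F_\omega (z)=e^{-\frac 12|z|^2}|F(z)|\, \omega (\sqrt 2\, \overline z),
\qquad
\nm F{A^{\bp}_{E,(\omega )}}=\nm {F_\omega}{L^{\bp}_E}.
$$
The entire functions for which this norm is finite form the space
$A^{\bp}_{E,(\omega )}$. We omit $\omega$ when $\omega =1$. Up to a constant
factor in the norm, this is the space which in \cite{TT} is labelled by the
complex conjugate basis $\overline E$. As $E$ is arbitrary, the relabelling
is harmless.

The monomials $e_\beta (w)=w^\beta /\sqrt {\beta !}$ are orthonormal in
$L^2(d\mu )$. By a \emph{kernel} we mean a function $K$ such that
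$K(z,\overline w)$ is entire on $\cc {2d}$. For a kernel $K$ and an entire
function $F$ we write
$$
K(z,w)=\sum _\beta K_\beta (z)\overline {e_\beta (w)},
\qquad F=\sum _\beta c_\beta e_\beta .
$$
The space $\Aexp$ consists of the functions of exponential type, that is,
those with $|c_\beta |\lesssim h^{|\beta |}\beta !^{-1/2}$ for some $h>0$. On
$\Aexp$ the operator $T_K$ is defined for every kernel by
$T_KF=\sum c_\beta K_\beta$. By Cauchy's inequalities, this series converges
absolutely and locally uniformly.

For entire $F$ and $R>0$, put
$$
P_RF=\sum _\beta \gamma _\beta (R)c_\beta e_\beta ,
\qquad
\gamma _\beta (R)=\int _{|w|<R}|e_\beta |^2\, d\mu
\le \frac {R^{2|\beta |}}{\beta !}.
$$
Then $P_RF\in \Aexp$, and the orthogonality of the monomials on balls gives
\begin{equation}\label{Eq:Trunc}
(T_KP_RF)(z)=\int _{|w|<R}K(z,w)F(w)\, d\mu (w).
\end{equation}
Since $\gamma _\beta (R)$ increases to $1$ as $R\to \infty$, we have
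$P_RF\to F$ locally uniformly, and also $T_KP_RF\to T_KF$ when $F\in \Aexp$.

\section{Operators with kernels in mixed weighted Lebesgue spaces}
\label{sec2}

In this section we state the continuity theorem and prove it. The estimate
comes from an inequality on $\rr n$ (Proposition \ref{Prop:Core}), in which
neither weights nor analyticity appear.

Let $\omega _1,\omega _2$ be weights on $\cc d$ and $\omega$ a weight on
$\cc d\times \cc d$ with
\begin{equation}\label{Eq:Weights}
\frac {\omega _2(z)}{\omega _1(w)}\lesssim \omega (z,\overline w).
\end{equation}
Let $C(u,v)=(C_{11}u+C_{12}v,\, C_{21}u+C_{22}v)$ be an invertible linear map
on $\cc d\times \cc d$. For a kernel $K$ we put
$$
K_\omega (z,w)=e^{-\frac 12(|z|^2+|w|^2)}|K(z,w)|\,
\omega (\sqrt 2\, \overline z,\sqrt 2\, w),
\qquad G=K_\omega \circ C.
$$
As in \cite{TT} there are two cases, and in each we define $B$ and
$\Vert G\Vert$:
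\begin{enumerate}
\item[(a)] $C_{11}$ and $C_{21}$ are invertible, $B=C_{21}C_{11}^{-1}$ and
$\Vert G\Vert =\nm G{L^{p,q}}$;

\item[(b)] $C_{12}$ and $C_{22}$ are invertible, $B=C_{22}C_{12}^{-1}$ and
$\Vert G\Vert =\nm G{L^{q,p}_*}$.
\end{enumerate}

\begin{thm}\label{Thm:Main}
Let $E$ be an ordered basis of $\cc d$. Assume \eqref{Eq:Exps},
\eqref{Eq:Weights} and one of {\rm (a)} and {\rm (b)}, and let $K$ be a
kernel with $\Vert G\Vert <\infty$.
\begin{enumerate}
\item For every $F\in A^{\bp _1}_{BE,(\omega _1)}$, the integral
\eqref{Eq:Op} converges absolutely at every point and defines an entire
function. With a constant independent of $K$ and $F$,
\begin{equation}\label{Eq:Main}
\nm {T_KF}{A^{\bp _2}_{E,(\omega _2)}}\lesssim
\Vert G\Vert \, \nm F{A^{\bp _1}_{BE,(\omega _1)}}.
\end{equation}

\item The operator in {\rm (1)} agrees with $T_K$ on $\Aexp$ wherever both
are defined. It is the unique extension $T$ for which
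$TF=\lim _{R\to \infty}T_KP_RF$, locally uniformly, for every
$F\in A^{\bp _1}_{BE,(\omega _1)}$.

\item If $B$ is adapted to $(E,\bp _2)$, then {\rm (1)} and {\rm (2)} hold
with $E$ in place of $BE$.
\end{enumerate}
\end{thm}

We begin with the factorization. For a scalar exponent and
$\nm f{L^p}=1$ it is just $f=f^\theta f^{1-\theta}$.

\begin{lemma}\label{Lemma:Factor}
Let $\bp ,\br ,\bs \in [1,\infty ]^n$ satisfy $1/\bp =1/\br +1/\bs$, and let
$0\le f\in L^{\bp}(\rr n)$. Then $f=f_1f_2$ almost everywhere, where
$f_1,f_2\ge 0$, $\nm {f_1}{L^{\br}}\le 1$ and
$\nm {f_2}{L^{\bs}}\le \nm f{L^{\bp}}$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, $f$ is a number and we take $f_1=1$. For
$n\ge 1$, write $x=(x_1,x')$ and $h(x')=\nm {f(\cdo ,x')}{L^{p_1}}$. Let
$u=f/h$ where $0<h<\infty$, and $u=0$ elsewhere. Then $f=uh$ almost
everywhere and $\nm {u(\cdo ,x')}{L^{p_1}}\le 1$. Choose $\theta \in [0,1]$
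with $1/r_1=\theta /p_1$. With the convention $u^0=1$, the functions
$u^\theta (\cdo ,x')$ and $u^{1-\theta}(\cdo ,x')$ lie in the unit balls of
$L^{r_1}$ and $L^{s_1}$, respectively. Factor $h=h_1h_2$ by induction, and
take $f_1=u^\theta h_1$ and $f_2=u^{1-\theta}h_2$.
\end{proof}

\begin{prop}\label{Prop:Core}
Assume \eqref{Eq:Exps}, and let $0\le g\in L^{p,q}(\rr {2n})$ and
$0\le f\in L^{\bp _1}(\rr n)$. Then $Sf(x)=\int g(x,y)f(x+y)\, dy$ satisfies
$$
\nm {Sf}{L^{\bp _2}}\le \nm g{L^{p,q}}\nm f{L^{\bp _1}}.
$$
\end{prop}

\begin{proof}
Since $\bp _2\le p$, we may define $\bs$ by $1/\bp _2=1/p+1/\bs$. Then
$1/\bp _1=1/q'+1/\bs$, so $f=f_1f_2$ with $\nm {f_1}{L^{q'}}\le 1$ and
$\nm {f_2}{L^{\bs}}\le \nm f{L^{\bp _1}}$. H\"older's inequality in $y$,
then \eqref{Eq:Mink} with $q\le \bp _2$, and then \eqref{Eq:Holder} in $x$
give
\begin{align*}
\nm {Sf}{L^{\bp _2}}
&\le \Nm {\nm {g(x,y)f_2(x+y)}{L^q_y}}{L^{\bp _2}_x}
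\\[1ex]
&\le \Nm {\nm {g(x,y)f_2(x+y)}{L^{\bp _2}_x}}{L^q_y}
\le \nm g{L^{p,q}}\nm {f_2}{L^{\bs}}.
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Interchanging $u$ and $v$ turns (b) into (a), so we assume (a). Let
$Mx=\sum x_j\ep _j$, and put
$$
g(x,y)=K_\omega (Mx,BM(x+y)),\qquad f(x)=F_{\omega _1}(BMx).
$$
Then $\nm f{L^{\bp _1}}=\nm F{A^{\bp _1}_{BE,(\omega _1)}}$. Also
$g=G\circ L$, where $L(x,y)=C^{-1}(Mx,BM(x+y))$ is invertible and
$L(x,0)=(C_{11}^{-1}Mx,0)$. Thus $L$ is block triangular, and
\eqref{Eq:Adapted} on $\rr {2n}$ gives
\begin{equation}\label{Eq:gG}
\nm g{L^{p,q}}\asymp \Vert G\Vert .
\end{equation}
Let $J(z)=\int |K(z,w)F(w)|\, d\mu (w)$. By \eqref{Eq:Weights} and the
substitution $w=BM(x+y)$ we have $J_{\omega _2}(Mx)\lesssim Sf(x)$. Hence
Proposition \ref{Prop:Core} gives
$$
\nm {J_{\omega _2}}{L^{\bp _2}_E}\lesssim
\Vert G\Vert \, \nm F{A^{\bp _1}_{BE,(\omega _1)}}.
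$$
This is \eqref{Eq:Main}, since $|T_KF|\le J$.

It also shows that $J\in L^1_{loc}$. By dominated convergence, the tails
$J_R(z)=\int _{|w|\ge R}|K(z,w)F(w)|\, d\mu (w)$ tend to $0$ in $L^1_{loc}$.
Since $K(\cdo ,w)$ is entire, $J_R(z)$ is at most the mean of $J_R$ over the
unit ball centered at $z$. So $J=J_0$ is finite everywhere, and $J_R\to 0$
locally uniformly. By \eqref{Eq:Trunc}, the integral \eqref{Eq:Op} is then
the locally uniform limit of the entire functions $T_KP_RF$. This proves (1)
and (2).

Finally, $\bp _1$ and $\bp _2$ have the same jumps by \eqref{Eq:Exps}, so (3)
follows from \eqref{Eq:Adapted}.
\end{proof}

\begin{rem}\label{Rem:Unique}
If $\Aexp \cap A^{\bp _1}_{BE,(\omega _1)}$ is dense in
$A^{\bp _1}_{BE,(\omega _1)}$, then our operator is of course the only
continuous extension. If it is not dense and the target is non-trivial, then
no continuous extension is unique, because one can add a rank-one operator
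which vanishes on the closure. This happens for $\omega _1=\omega _2=1$ and
$\bp _1=\bp _2=\infty$. In that case $F_{\omega _1}$ tends to zero at
infinity for every $F\in \Aexp$, while for $F(z)=e^{z_1^2/2}$ it is bounded
and equals $1$ on the real $z_1$-axis. Some condition like the one in (2) is
therefore unavoidable.
\end{rem}

\begin{rem}
Berezin's operator with symbol $a$ has the kernel $e^{(z,w)}a(z,w)$, where
$(z,w)=\sum z_j\overline w_j$. For $C(u,v)=(u+v,u)$, the map $B$ in (a) is
the identity. So this operator is continuous from
$A^{\bp _1}_{E,(\omega _1)}$ to $A^{\bp _2}_{E,(\omega _2)}$, for every $E$,
as soon as
$$
e^{-\frac 12|v|^2}a(u+v,u)\,
\omega \big (\sqrt 2\, (\overline {u+v}),\sqrt 2\, u\big )\in L^{p,q}.
$$
\end{rem}

\section{Necessity of the change of basis}\label{sec3}

We now show that Theorem \ref{Thm:Main} (3) covers every case in which the
estimate of \cite[Theorem 3.3]{TT} is true. That estimate reads
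\begin{equation}\label{Eq:Same}
\nm {T_KF}{A^{\bp _2}_{E,(\omega _2)}}\lesssim
\Vert G\Vert \, \nm F{A^{\bp _1}_{E,(\omega _1)}}.
\end{equation}
Its derivation in \cite{TT} uses \eqref{Eq:Adapted} for the matrix
$C_{11}C_{21}^{-1}$, which need not be adapted.

\begin{thm}\label{Thm:Sharp}
Fix an ordered basis $E$, exponents satisfying \eqref{Eq:Exps}, and $C$ as in
{\rm (a)} or {\rm (b)}. The following conditions are equivalent:
\begin{enumerate}
\item for all weights satisfying \eqref{Eq:Weights}, the estimate
\eqref{Eq:Same} holds for all kernels with $\Vert G\Vert <\infty$ and all
$F\in A^{\bp _1}_{E,(\omega _1)}$;

\item for $\omega =\omega _1=\omega _2=1$, the estimate \eqref{Eq:Same}
holds for all kernels with $\Vert G\Vert <\infty$ and all $F\in \Aexp$;

\item $B$ is adapted to $(E,\bp _2)$.
\end{enumerate}
\end{thm}

The test functions are concentrated along line segments. For
$0\neq \zeta \in \cc d$, let $\bp (\zeta )=p_\ell$, where $\ell$ is the
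smallest index with $\zeta \in V_\ell$. For integers $N\ge 1$ and fixed
$c>0$, put
$$
H_\zeta (z)=\sum _{j=1}^Ne^{j(z,\zeta )-\frac 12j^2|\zeta |^2}\in \Aexp ,
\qquad
\Phi _\zeta (z)=\sum _{|j|\le N}e^{-c|z-j\zeta |^2}.
$$

\begin{lemma}\label{Lemma:Test}
With constants independent of $N$,
$$
\nm {\Phi _\zeta}{L^{\bp}_E}\lesssim N^{1/\bp (\zeta )},
\qquad
\nm {H_\zeta}{L^2(d\mu )}^2\ge N,
\qquad
\nm {H_\zeta}{A^{\bp}_E}\asymp N^{1/\bp (\zeta )}.
$$
\end{lemma}

\begin{proof}
Replacing $\ep _\ell$ by $\zeta$ preserves every $V_j$, so by
\eqref{Eq:Adapted} we may assume that $\zeta =\ep _\ell$. For some $c'>0$,
the function $\Phi _\zeta$ is then at most
$\sum _{|j|\le N}e^{-c'(x_\ell -j)^2}$ times a Gaussian in the other
coordinates. This sum is $O(N)$ in $L^1(\mathbf R)$ and $O(1)$ in
$L^\infty (\mathbf R)$, which gives the first estimate.

The second follows from
$\nm {H_\zeta}{L^2(d\mu )}^2=\sum _{j,l=1}^Ne^{-\frac 12(j-l)^2|\zeta |^2}$.
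The upper bound in the third follows from the first and
\begin{equation}\label{Eq:HBound}
e^{-\frac 12|z|^2}|H_\zeta (z)|\le \sum _{j=1}^Ne^{-\frac 12|z-j\zeta |^2}.
\end{equation}
For the lower bound, \eqref{Eq:Holder} and the upper bound for the conjugate
exponent $\bp '$ give
\[
N\lesssim \nm {H_\zeta}{A^{\bp}_E}\nm {H_\zeta}{A^{\bp '}_E}
\lesssim \nm {H_\zeta}{A^{\bp}_E}N^{1-1/\bp (\zeta )}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sharp}]
Theorem \ref{Thm:Main} shows that (3) implies (1), and (1) implies (2).
Assume (2). Fix $\zeta \neq 0$, and take
$K(z,w)=H_\zeta (z)\overline {H_{B\zeta}(w)}$ and $F=H_{B\zeta}$. Then
$T_KF=\nm F{L^2(d\mu )}^2H_\zeta$.

The quadratic form $|s|^2+|B(s+t)|^2$ is positive definite in $(s,t)$. Hence
\eqref{Eq:HBound} gives, for $c$ small enough,
$$
K_\omega (z,B(z+v))\le
\sum _{j,l=1}^Ne^{-c|z-j\zeta |^2-c|v-(l-j)\zeta |^2}
\le \Phi _\zeta (z)\Phi _\zeta (v).
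$$
By \eqref{Eq:gG} and Lemma \ref{Lemma:Test} we get
$\Vert G\Vert \lesssim N^{1/p+1/q}$. Therefore \eqref{Eq:Same} and
\eqref{Eq:Exps} yield
$$
N^{1+1/\bp _2(\zeta )}\lesssim N^{1/p+1/q+1/\bp _1(B\zeta )}
=N^{1+1/\bp _2(B\zeta )}.
$$
Letting $N\to \infty$ we obtain
\begin{equation}\label{Eq:Mono}
\bp _2(B\zeta )\le \bp _2(\zeta ),\qquad \zeta \neq 0.
\end{equation}

Write $\bp _2=(t_1,\dots ,t_n)$ and $V_0=\{ 0\}$, and suppose that (3) fails.
Let $j$ be the largest jump with $BV_j\neq V_j$. Let $m$ be the next jump,
or $m=n$ if there is none. Then $BV_m=V_m$, and $\bp _2(\zeta )=t_{j+1}$ on
$V_m\setminus V_j$. The subspaces $V_j$ and $B^{-1}V_j$ of $V_m$ are distinct
and have the same dimension. Since no vector space is a union of two proper
subspaces, we can choose
$$
\zeta _1\in V_j\setminus (V_{j-1}\cup B^{-1}V_j)
\quad \text{and}\quad
\zeta _2\in B^{-1}V_j\setminus (B^{-1}V_{j-1}\cup V_j).
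$$
Now \eqref{Eq:Mono} gives $t_{j+1}\le t_j$ for $\zeta =\zeta _1$, and
$t_j\le t_{j+1}$ for $\zeta =\zeta _2$. This is impossible, since $j$ is a
jump.
\end{proof}

The failure can be seen already on a single operator.

\begin{example}\label{Ex:Fourier}
Let $d=1$, $E=\{ 1,i\}$, $p=\infty$, $q=1$ and $\bp _1=\bp _2=(1,\infty )$,
and let all weights be $1$. Take $K(z,w)=e^{iz\overline w}$ and
$C(u,v)=(u,iu+v)$. Then (a) holds and
$G(u,v)=e^{-|v|^2/2}\in L^{\infty ,1}$, so all hypotheses of
\cite[Theorem 3.3]{TT} are fulfilled. Here $(T_KF)(z)=F(iz)$, which is the
Bargmann image of the inverse Fourier transform. It maps $H_i$ to $H_1$. By
Lemma \ref{Lemma:Test}, the norms of these functions in $A^{\bp _1}_E$ are of
order $1$ and $N$, respectively. Hence $T_K$ has no continuous extension from
$A^{\bp _1}_E$ to $A^{\bp _2}_E$. On the other hand, it is an isometry from
$A^{\bp _1}_{iE}$ to $A^{\bp _2}_E$, in agreement with Theorem
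\ref{Thm:Main}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ba} V. Bargmann \emph{On a Hilbert space of analytic functions and
an associated integral transform}, Comm. Pure Appl. Math. \textbf{14}
(1961), 187--214.

\bibitem{BP} A. Benedek, R. Panzone \emph{The spaces $L^p$, with mixed norm},
Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{Be} F. A. Berezin \emph{Wick and anti-Wick symbols of operators},
Mat. Sb. (N.S.) \textbf{86} (1971), 578--610.

\bibitem{Ca} A. P. Calder\'on \emph{Intermediate spaces and interpolation,
the complex method}, Studia Math. \textbf{24} (1964), 113--190.

\bibitem{FS} H. F\"uhr, I. Shafkulovska \emph{The metaplectic action on
modulation spaces}, arXiv:2211.08389.

\bibitem{GS} W. Grey, G. Sinnamon \emph{Product operators on mixed norm
spaces}, arXiv:1602.08790.

\bibitem{GH} K. Gr\"ochenig, C. Heil \emph{Modulation spaces and
pseudodifferential operators}, Integral Equations Operator Theory
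\textbf{34} (1999), 439--457.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya \emph{Inequalities},
2nd ed., Cambridge University Press, Cambridge, 1952.

\bibitem{Lo} G. Ya. Lozanovski\u\i{} \emph{On some Banach lattices},
Siberian Math. J. \textbf{10} (1969), 419--431.

\bibitem{Sc} A. R. Schep \emph{Products and factors of Banach function
spaces}, Positivity \textbf{14} (2010), 301--319.

\bibitem{TT} N. Teofanov, J. Toft \emph{Pseudo-differential calculus in a
Bargmann setting}, Ann. Acad. Sci. Fenn. Math. \textbf{45} (2020), 227--257;
arXiv:1901.02796. Our comments refer to the arXiv text, with its
introduction counted as Section 0.

\bibitem{To1} J. Toft \emph{Continuity properties for modulation spaces with
applications to pseudo-differential calculus, II}, Ann. Global Anal. Geom.
\textbf{26} (2004), 73--106.

\bibitem{To2} J. Toft \emph{Continuity and compactness for
pseudo-differential operators with symbols in quasi-Banach spaces or
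H\"ormander classes}, Anal. Appl. \textbf{15} (2017), 353--389.

\end{thebibliography}

\end{document}
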